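\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\FG}{\mathfrak{G}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\FN}{\mathfrak{N}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fi}{\mathfrak{i}}
\newcommand{\Fk}{\mathfrak{k}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
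\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\Fgl}{\mathfrak{gl}}
\newcommand{\Fsl}{\mathfrak{sl}}
\newcommand{\Fosp}{\mathfrak{osp}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Frac}{Frac}

\title{Ghost centers and representations of reduction algebras of Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartwig and Williams computed the ghost center (center plus anti-center) of the diagonal reduction algebra of $\Fosp(1|2)$. We compute it for the reduction algebra of every pair $\Fg\subset\FG$ of basic Lie superalgebras, by means of a Harish-Chandra isomorphism. Apart from a degenerate case involving $\Fgl(1|1)$, it equals the ghost center of $U(\FG)$ exactly when $\Fg$ contains no simple ideal of $\FG_{\bar0}$. This condition remains sufficient when $\FG$ is only quasi-reductive. As a special case, we prove the conjecture of Khoroshkin and Ogievetsky on the center of the diagonal reduction algebra of $\Fgl(n)$. We also classify the finite-dimensional irreducible representations of the diagonal reduction algebra of every basic Lie superalgebra.
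\end{abstract}

\maketitle

\section{Introduction}

The restriction of a module over a Lie superalgebra $\FG$ to a reductive subalgebra $\Fg$ is governed by its space of $\Fg$-singular vectors. Mickelsson's step algebra \cite{Mic} acts on this space. After a localization that makes the extremal projector \cite{AST,Tol} available, it becomes the reduction algebra \cite{Zhe}. The embedding $\Fg\subset\Fg\times\Fg$ gives the diagonal reduction algebra, which controls tensor product decompositions and is tied to dynamical $R$-matrices \cite{KO}.

Central elements of $U(\FG)$ give central elements of the reduction algebra, and one would like to know whether there are others. Khoroshkin and Ogievetsky \cite{KO} found two families of central elements in the diagonal reduction algebra of $\Fgl(n)$ and conjectured that they generate the center. Hartwig and Williams \cite{HW23} determined the ghost center and the finite-dimensional irreducible representations in the case of $\Fosp(1|2)$, starting from their presentation in \cite{HW22}. Later, Hartwig \cite{Har} constructed homomorphisms relating the ghost centers attached to $\Fg$ and to its Levi subalgebras; the $\Fgl(n)$ problem is still listed there as a conjecture. Central elements and modules for $\Fsl(2)$ are studied in \cite{HMT}. Here we pursue the two goals of \cite{HW23} without using any presentation:
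\begin{enumerate}[\hspace{.25in}\rm Goal 1:]
\item Find the ghost center of the reduction algebra of an arbitrary pair $\Fg\subset\FG$.
\item Find the finite-dimensional irreducible representations of all diagonal reduction algebras.
\end{enumerate}

\subsection{Ghost center}
Let $B$ be an associative superalgebra with parity automorphism $\sigma$. For $\eta\in\{0,1\}$ put
\[
\CZ^\eta(B)=\{z\in B\mid za=\sigma^\eta(a)z\text{ for all }a\in B\}.
\]
The center of $B$ is $\CZ^0(B)_{\bar0}\oplus\CZ^1(B)_{\bar1}$, and the anti-center is $\CZ^1(B)_{\bar0}\oplus\CZ^0(B)_{\bar1}$. Thus the two spaces $\CZ^\eta(B)$ together form the ghost center in the sense of Gorelik \cite{Gor00}.

\subsection{Main results}
We work over $\C$. A finite-dimensional Lie superalgebra $\FG$ is \emph{quasi-reductive} if $\FG_{\bar0}$ acts semisimply on $\FG$. We call it \emph{basic} if it is a direct sum of a reductive Lie algebra and of copies of $\Fgl(m|n)$, $\Fsl(m|n)$ with $m\ne n$, $\Fosp(m|2n)$, $D(2,1;a)$, $F(4)$ and $G(3)$.

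Throughout, $\FG$ is quasi-reductive and $\Fg=\Fn_-\oplus\Fh\oplus\Fn_+$ is a basic subalgebra whose Cartan subalgebra $\Fh$ acts semisimply on $\FG$. We write $A=Z(\FG,\Fg;D)$ for the reduction algebra with denominator set $D$; see Section \ref{ssec:red}. The first three results, which settle Goal 1 for basic $\FG$, are proved in Section \ref{sec:ghost}.

\begin{Theorem}[Ghost center of $A$]\label{thm:1}
Suppose that $D$ is the standard denominator set and that $\Fg$ has no summand $\Fgl(1|1)$. If $\Fg$ contains no simple ideal of $\FG_{\bar0}$, then the natural maps
\[
\CZ^\eta(U(\FG))\longrightarrow\CZ^\eta(A),\qquad \eta=0,1,
\]
are bijective. If $\FG$ is basic and $\Fg$ contains a simple ideal of $\FG_{\bar0}$, then neither map is surjective.
\end{Theorem}

\begin{Corollary}[Diagonal reduction algebras]\label{cor:diag}
Let $\Fg$ be basic with no summand $\Fgl(1|1)$, embedded diagonally in $\FG=\Fg^{\oplus r}$ with $r\ge2$, and let $D$ be standard. Then $\CZ^\eta(A)\cong\CZ^\eta(U(\Fg))^{\otimes r}$. For $\Fg=\Fgl(n)$ and $r=2$, the center of $A$ is freely generated by the elements $\tr(\mathrm L^N\mathrm Q^-)$ and $\tr(\mathrm L'^N\mathrm Q^-)$, $1\le N\le n$, of \cite{KO}.
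\end{Corollary}

The case $\Fg=\Fosp(1|2)$, $r=2$, is \cite[Theorem 1.1]{HW23}. The next theorem covers all basic pairs and all denominator sets. Write
\begin{equation}\label{eq:split}
\FG_{\bar0}=\Fi\oplus\Fl,
\end{equation}
where $\Fi$ is the sum of the center of $\FG_{\bar0}$ and of the simple ideals contained in $\Fg$, and $\Fl$ is the sum of the other simple ideals. Let $\FH\supset\Fh$ be a Cartan subalgebra of $\FG_{\bar0}$ and put $\Fh_\Fi=\FH\cap\Fi$. Let $D_*$ be the multiplicative set generated by those generators of $D$ that lie in $S(\Fh_\Fi)$.

For basic $\FG$, we write $w\cdot\la=w(\la+\rho)-\rho$. The character $\sgn$ of the Weyl group takes the value $-1$ on the reflection $s_\ga$ exactly when $\ga/2$ is a root. The Harish-Chandra homomorphism $\varphi$ records the action on highest weight vectors (Section \ref{ssec:verma}).

\begin{Theorem}[Harish-Chandra isomorphism]\label{thm:2}
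Let $\FG$ be basic. Then $\varphi$ maps $\CZ^\eta(A)$ bijectively onto the set of all $f\in D_*^{-1}S(\FH)$ with the following two properties.
\begin{enumerate}[\rm(a)]
\item $f(w\cdot\la)=\sgn(w)^\eta f(\la)$ for all $w$ in the Weyl group $W_\Fl$ of $\Fl$.
\item If $\be$ is a positive isotropic root of $\FG$ and no element of $D_*$ vanishes identically on the hyperplane $\Pi_\be=\{\la\mid(\la+\rho,\be)=0\}$, then $f(\la-\be)=(-1)^\eta f(\la)$ on $\Pi_\be$.
\end{enumerate}
\end{Theorem}

Section \ref{sec:reps} is devoted to Goal 2. Call a weight \emph{$D$-generic} if no element of $D$ vanishes at it. Let $L(\la)$ be the simple $\Fg$-module of highest weight $\la$, and let $V^+$ be the space of $\Fn_+$-invariants of a module $V$.

\begin{Theorem}[Finite-dimensional irreducible representations]\label{thm:3}
Let $\Fg$ be basic, embedded diagonally in $\FG=\Fg^{\oplus r}$ with $r\ge2$, and let $D$ be standard. The finite-dimensional irreducible $A$-modules are, without repetition, the modules
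\[
\big(L(\la_1)\otimes\cdots\otimes L(\la_r)\big)^+
\]
such that $\la_1+\dots+\la_r$ is $D$-generic and, for each simple ideal $\Fs$ of $\Fg_{\bar0}$, at most one $L(\la_i)$ fails to be locally $\Fs$-finite.

If $\Fg$ is a simple Lie algebra or $\Fosp(1|2n)$, then all factors but one are finite-dimensional, and the dimension of the $A$-module is the product of their dimensions.
\end{Theorem}

In \cite{HW23}, as for enveloping algebras, the symmetries of $\varphi(z)$ are read off from reducible Verma modules. This is not enough in general, since the localization may remove the modules that are needed. For $\mathfrak{so}(2n)\subset\mathfrak{so}(2n+1)$ it removes all Verma modules that are reducible along a long root. We therefore first descend to a smaller localization, using a technical lemma that is stated in Section \ref{sec:prelim} and proved in Appendix \ref{app}.

The closest relative of that lemma is Knop's theorem \cite{Kno90,Kno94} that, for reductive Lie algebras, the center of $U(\FG)^\Fg$ is generated by the centers of $U(\FG)$ and $U(\Fg)$. Passing to the associated graded algebra and studying generic fibers there follows his strategy. For the relation between invariants and Mickelsson algebras see also \cite{KNV}. Conditions (a) and (b) are localized forms of those found for $U(\FG)$ by Kac, Sergeev and Gorelik \cite{Kac,Ser,Gor00,Gor04}, whose results we use.

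\section{Preliminaries}\label{sec:prelim}

\subsection{Reduction algebras and their modules}\label{ssec:red}
Fix a nondegenerate even invariant form on $\Fg$, and define $h_\be\in\Fh$ by $\la(h_\be)=(\la,\be)$. A \emph{denominator set} is a multiplicative set $D\subset S(\Fh)$ generated by a countable set of polynomials of degree one. We require this set to be stable under shifts by the group generated by the $\Fh$-weights of $\FG$, and to contain
\[
\al^\vee+k\quad(\al\text{ an even root of }\Fg,\ k\in\Z),\qquad
h_\be+(\rho_\Fg,\be)\quad(\be\text{ a positive isotropic root of }\Fg).
\]
The smallest such $D$ is called \emph{standard}. Put
\[
\bar U=D^{-1}U(\FG),\qquad A=Z(\FG,\Fg;D)=(\bar U/\bar U\Fn_+)^+=N_{\bar U}(\bar U\Fn_+)/\bar U\Fn_+ .
\]

The denominators of the extremal projector of $\Fg$ lie in $D$. Hence, by \cite{AST,Tol}, every $D^{-1}U(\Fg)$-module $V$ on which $\Fn_+$ acts locally nilpotently satisfies
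\begin{equation}\label{eq:proj}
V=V^+\oplus\Fn_-V.
\end{equation}

Modules are not assumed to be $\Z_2$-graded. Let $\CC$ be the category of $\bar U$-modules on which $\Fn_+$ acts locally nilpotently. Let $\Nat^\eta(\CC)$ be the space of families of linear maps $z_V:V\to V$, for $V\in\CC$, that commute with all homomorphisms and satisfy $z_Vu=\sigma^\eta(u)z_V$ for $u\in\bar U$. The following consequence of \eqref{eq:proj} is essentially known; compare \cite{Zhe,HW22}.

\begin{Lemma}\label{lem:equiv}
The functor $V\mapsto V^+$ is an equivalence from $\CC$ to the category of $A$-modules. Restriction to $V^+$ identifies $\Nat^\eta(\CC)$ with $\CZ^\eta(A)$. Moreover, multiplication $U(\Fn_-)\otimes V^+\to V$ is bijective for all $V\in\CC$.
\end{Lemma}

\begin{proof}
The functor is represented by $\bar U/\bar U\Fn_+\in\CC$, whose endomorphism algebra is $A^{\rm op}$. It commutes with direct sums and kills no nonzero object. It is exact because $V^+\cong V/\Fn_-V$. So $\bar U/\bar U\Fn_+$ is a small projective generator, which gives the equivalence. The equivalence commutes with twisting by $\sigma$, and the second claim follows.

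For the last claim, apply the equivalence to the pair $(\Fg,\Fg)$. There the reduction algebra is $D^{-1}S(\Fh)$ and the generator is $U(\Fn_-)\otimes D^{-1}S(\Fh)$.
\end{proof}

\subsection{Splitting off the ideal}\label{ssec:split}
Let $\Fn=\Fn_+\cap\Fg_{\bar0}$. Since $U(\Fn_+)$ is a finite module over $U(\Fn)$ and both are graded by height, $\Fn_+$ acts locally nilpotently if and only if $\Fn$ does. Thus $\CC$ does not change when $\Fg$ is replaced by the reductive Lie algebra $\Fk=\Fg_{\bar0}+\Fi$, with $D$ kept fixed.

By \eqref{eq:split} we have $\Fk=\Fi\oplus\Fm$, where $\Fm=\Fk\cap\Fl$. The subalgebra $\Fm$ is reductive in $\Fl$ and contains no nonzero ideal of $\Fl$. We have triangular decompositions
\[
\Fi=\Fi_-\oplus\Fh_\Fi\oplus\Fi_+,\qquad \Fm=\Fm_-\oplus\Fa\oplus\Fm_+,\qquad\text{with}\quad\Fn=\Fi_+\oplus\Fm_+ .
\]
The set $D_*$ is a denominator set for the pair $\Fi\subset\FG$. Put
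\[
A_*=Z(\FG,\Fi;D_*),\qquad R_*=D_*^{-1}S(\Fh_\Fi),
\]
and let $\CC_*\supset\CC$ be the corresponding category. If $D_*=\{1\}$, then $\Fi$ is abelian and $A_*=U(\FG)$.

\subsection{A technical lemma}
In this subsection the ground field is any algebraically closed field $\K$ of characteristic zero. Let $\Fl$ be semisimple, and let $\Fm=\Fm_-\oplus\Fa\oplus\Fm_+$ be reductive in $\Fl$ and contain no nonzero ideal of $\Fl$. Let $U'\subset\wt U$ be the localizations of $U(\Fl)$ at the integer shifts of the coroots of $\Fm$ and at $S(\Fa)\setminus\{0\}$, respectively.

For a locally finite $\Fl$-module $E$, let $X=E\otimes U(\Fl)$ and $\wt X=E\otimes\wt U$. These are bimodules, with the right action on the second factor and the left action given by $x(e\otimes u)=xe\otimes u+e\otimes xu$ for $x\in\Fl$.

\begin{Lemma}\label{lem:tech}
\text{}
\begin{enumerate}[\rm(i)]
\item No nonzero $\ad\Fl$-submodule of $X$ is contained in $\wt X\Fm_+$.
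\item Let $\xi\in\wt X$. If $u\xi-\xi u\in\wt X\Fm_+$ for all $u\in N_{U'}(U'\Fm_+)$, then $\xi\in X^{\ad\Fl}+\wt X\Fm_+$.
\end{enumerate}
\end{Lemma}

The proof is given in Appendix \ref{app}.

\section{The ghost center of a reduction algebra}\label{sec:ghost}

\subsection{Descent}

\begin{Proposition}\label{prop:descent}
For every quasi-reductive $\FG$ and every $D$, the restriction map $\Nat^\eta(\CC_*)\to\Nat^\eta(\CC)$ is bijective. Hence $\CZ^\eta(A_*)\cong\CZ^\eta(A)$, compatibly with products and with the maps from $\CZ^\eta(U(\FG))$.
\end{Proposition}

\begin{proof}
Let $\CM_*=D_*^{-1}U(\FG)/D_*^{-1}U(\FG)\Fi_+$ and $\CM=\bar U/\bar U\Fn$, and let $\pi:\CM_*\to\CM$ be the natural map. Embed $\Lambda\FG_{\bar1}$ in $U(\FG)$ by symmetrization. Then $E=\Lambda\FG_{\bar1}\otimes U(\Fi_-)$ is a locally finite $\ad\Fl$-module. With $R=D^{-1}S(\Fh_\Fi\oplus\Fa)$, the PBW theorem gives
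\begin{equation}\label{eq:pbw}
\CM_*=E\otimes U(\Fl)\otimes R_*,\qquad
\CM=\CM'\otimes_{S(\Fa)}R,\quad\text{where }\CM'=E\otimes U(\Fl)/U(\Fl)\Fm_+ .
\end{equation}
We apply Lemma \ref{lem:tech} over an algebraic closure $\K$ of $\Frac S(\Fh_\Fi)$. By \eqref{eq:pbw} we have $\CM_*\subset X$ and $\CM\subset\wt X/\wt X\Fm_+$. Part (i) of the lemma gives:
\begin{equation}\label{eq:inj}
\ker\pi\text{ contains no nonzero $\ad\Fl$-submodule of }\CM_*.
\end{equation}

Let $I$ be the ideal of elements of $A_*$ that kill $V^{\Fi_+}$ for all $V\in\CC$. It is $\ad\Fl$-stable. Its elements kill $1\in\CM$, so $\pi(I)=0$. Thus $I=0$ by \eqref{eq:inj}, and the restriction map is injective.

Now let $z\in\Nat^\eta(\CC)$ and put $\xi=z_\CM(1)$. Right multiplication by $u\in N_{U'}(U'\Fm_+)$ is an endomorphism of $\CM$, and $u$ is even. Therefore $\xi u=z_\CM(u\cdot1)=u\xi$. By Lemma \ref{lem:tech}(ii),
\[
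\xi=\sum_j\pi(x_j)r_j,
\]
where $r_j\in\K$ and the $x_j\in(E\otimes U(\Fl))^{\ad\Fl}$ are linearly independent over $\C$.

We claim that $r_j\in R_*$. The coordinates of $\xi$ in an $S(\Fa)$-basis of $\CM'$ lie in $R\cap(S(\Fa)\otimes\K)$. This intersection is $S(\Fa)\otimes R_*$. Indeed, if the reduced denominator of an element of $R$ has a linear factor with nonzero $\Fa$-component, then that element has a pole as a function on $\Fa^*\otimes\K$. So $\xi\in\CM'\otimes R_*$. The $\pi(x_j)\in\CM'$ are linearly independent by \eqref{eq:inj}, and the claim follows.

Thus $\xi=\pi(x)$ for an $\ad\Fl$-invariant $x\in\CM_*$. The space $\Fi_+x$ consists of $\ad\Fl$-invariants and is killed by $\pi$. So it is zero, and $x\in A_*$.

Let $V\in\CC$. Every $v\in V^\Fn$ is the image of $1$ under a homomorphism $\CM\to V$, so $z_Vv=xv$. Both $z_V$ and $x$ commute with $\Fl$, and $V^{\Fi_+}=U(\Fm_-)V^\Fn$ by Lemma \ref{lem:equiv} applied to $\Fm$. Hence $z_V=x$ on $V^{\Fi_+}$. It follows that $xa-\sigma^\eta(a)x\in I=0$ for all $a\in A_*$. So $x\in\CZ^\eta(A_*)$, and the corresponding family restricts to $z$.
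\end{proof}

\subsection{Verma modules and the Harish-Chandra homomorphism}\label{ssec:verma}
For the rest of this section $\FG$ is basic, unless stated otherwise. Fix a nondegenerate even invariant form on $\FG$ and a triangular decomposition $\FG=\FN_-\oplus\FH\oplus\FN_+$ with $\Fn_\pm\subset\FN_\pm$. To obtain one, extend a real $\mathbb Q$-linear functional that defines the positive roots of $\Fg$ to $\Fh^*$, pull it back to $\FH^*$, and perturb it.

Let $W$ be the Weyl group of $\FG_{\bar0}$, let $\Delta_1^+$ be the set of positive odd roots, and write $\rho=\rho_0-\rho_1$ as usual. Put $\wt R=D_*^{-1}S(\FH)$ and
\[
c_2(\la)=(\la+\rho,\la+\rho),\qquad
t(\la)=\prod_{\be\in\Delta_1^+}(\la+\rho,\be),\qquad
\bar t(\la)=\prod_{\be\in\Delta_1^+,\ (\be,\be)=0}(\la+\rho,\be).
\]

We recall some facts about roots \cite{Mus}. Parity extends to a homomorphism $p$ from the root lattice of $\FG$ to $\Z_2$. For an even root $\ga$, one of $\ga$ and $\ga/2$ belongs to a base. Hence
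\begin{equation}\label{eq:lattice}
\text{if $k\ga$ lies in the root lattice and $p(k\ga)=0$, then $k\in\Z$.}
\end{equation}
The map $\be\mapsto-s_\ga\be$ is an involution on the positive odd roots made negative by $s_\ga$, and its only possible fixed point is $\pm\ga/2$. So $\sgn(w)$ is $(-1)$ raised to the number of positive odd roots made negative by $w$. Also $t(w\cdot\la)=\sgn(w)t(\la)$ and $\bar t(w\cdot\la)=\bar t(\la)$.

Let $\Omega$ be the set of weights of $\Lambda(\FN_+\cap\FG_{\bar1})$. Put $w\circ\mu=w(\mu+\rho_0)-\rho_0$ and $w\star\nu=w(\nu-\rho_1)+\rho_1$. Since $\Omega-\rho_1=\{\frac12\sum_{\be\in\Delta_1^+}\pm\be\}$, the set $\Omega$ is stable under $\star$. For $\nu\in\Omega$ we have
\begin{equation}\label{eq:star}
w\cdot(\mu+\nu)=w\circ\mu+w\star\nu,\qquad(-1)^{p(w\star\nu)}=\sgn(w)(-1)^{p(\nu)}.
\end{equation}

Let $M(\la)$ and $M_0(\mu)$ be the Verma modules of $\FG$ and $\FG_{\bar0}$, with even highest weight vectors. \emph{Very general} will mean outside a countable union of proper subvarieties.

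The $\FG_{\bar0}$-module $M(\la)$ has a Verma flag with highest weights $\la-\nu$, $\nu\in\Omega$. The induced module $U(\FG)\otimes_{U(\FG_{\bar0})}M_0(\mu)$ has a Verma flag with highest weights $\mu+\nu$, $\nu\in\Omega$. For very general $\la$ and $\mu$, the quadratic Casimir elements separate the different $\nu$. In that case both modules are direct sums of the Verma modules in their flags, and the summands $M_0(\la-\nu)$ of $M(\la)$ have parity $p(\nu)$.

By Proposition \ref{prop:descent} we identify $\CZ^\eta(A)$ with $\CZ^\eta(A_*)$. If $\la$ is $D_*$-generic, then $M(\la)\in\CC_*$. An element $z\in\CZ^\eta(A_*)$ commutes with $\FH$, so it is even and acts on the highest weight vector by a scalar $\varphi(z)(\la)$. By the PBW theorem, $\varphi(z)\in\wt R$. This defines the \emph{Harish-Chandra homomorphism} $\varphi$. On homogeneous vectors the action is
\begin{equation}\label{eq:action}
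z_{M(\la)}v=(-1)^{\eta|v|}\varphi(z)(\la)\,v .
\end{equation}

\subsection{Injectivity and functional equations}

\begin{Lemma}\label{lem:faithful}
If $a\in A_*$ kills $M(\la)^{\Fi_+}$ for very general $\la$, then $a=0$. In particular, $\varphi$ is injective on $\CZ^\eta(A_*)$.
\end{Lemma}

\begin{proof}
For very general $\mu$, the element $a$ kills the $\Fi_+$-invariants of $U(\FG)\otimes_{U(\FG_{\bar0})}M_0(\mu)$. As a vector space this module is $E\otimes M_\Fl(\mu)$, where $M_\Fl(\mu)=M_0(\mu)^{\Fi_+}$ is a Verma module of $\Fl$.

Using \eqref{eq:pbw}, write $a=\sum e_j\otimes u_j$ with the $e_j\in E$ linearly independent and $u_j\in U(\Fl)\otimes R_*$. Applying $a$ to $1\otimes M_\Fl(\mu)$ shows that $u_j(\mu|_{\Fh_\Fi})$ kills $M_\Fl(\mu)$. The annihilators of a Zariski dense family of Verma modules of $\Fl$ intersect in zero. So $u_j=0$. The last claim follows from \eqref{eq:action}.
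\end{proof}

\begin{Lemma}\label{lem:necessary}
If $z\in\CZ^\eta(A_*)$, then $f=\varphi(z)$ satisfies conditions {\rm(a)} and {\rm(b)} of Theorem \ref{thm:2}.
\end{Lemma}

\begin{proof}
We use the following known singular vectors (\cite[\S4.1]{Gor00}, \cite[Chapter 9]{Mus}).
\begin{itemize}
\item Let $\ga$ be a positive even root and suppose that $(\la+\rho)(\ga^\vee)=k>0$. Assume $k\in\frac12+\Z$ if $\ga/2$ is a root, and $k\in\Z$ otherwise. Then $M(\la)$ has a singular vector of weight $s_\ga\cdot\la$, which is odd exactly when $\ga/2$ is a root.
\item If $\be$ is a positive isotropic root and $\la\in\Pi_\be$, then $M(\la)$ has an odd singular vector of weight $\la-\be$.
\end{itemize}
By naturality, $z$ acts on a singular vector of weight $\la'$ by $f(\la')$. We compare this with \eqref{eq:action}.

If $\ga$ is a root of $\Fl$, then $\ga^\vee\notin\Fh_\Fi$, so a very general point of each of the above hyperplanes is $D_*$-generic. These points are Zariski dense as $k$ varies, which gives (a). The same comparison at very general points of $\Pi_\be$ gives (b).
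\end{proof}

Since $\Pi_\be$ is stable under translation by $\be$ and $f$ is rational, condition (b) has an equivalent form:
\begin{equation}\label{eq:b}
f|_{\Pi_\be}\text{ is constant in the direction }\be\quad(\eta=0),\qquad f|_{\Pi_\be}=0\quad(\eta=1).
\end{equation}

For $\Fg=0$ we have $A_*=U(\FG)$, so elements of $\varphi(\CZ^\eta(U(\FG)))$ satisfy (a) for all $w\in W$. We also need
\begin{equation}\label{eq:known}
c_2\in\varphi(\CZ^0(U(\FG))),\qquad \bar t\,S(\FH)^{W\cdot}\subset\varphi(\CZ^0(U(\FG))),\qquad t\in\varphi(\CZ^1(U(\FG))).
\end{equation}
The first two assertions are part of the Harish-Chandra theorem for $U(\FG)$ \cite{Ser,Gor04,Mus}. The third is due to Gorelik \cite{Gor00}, and her argument covers all basic $\FG$. Namely, she constructs a nonzero $T\in\CZ^1(U(\FG))$ that is a combination of products of at most $\dim\FG_{\bar1}$ odd elements. Thus $\deg\varphi(T)\le\deg t$, while Lemmas \ref{lem:faithful} and \ref{lem:necessary} show that $\varphi(T)$ is a nonzero multiple of $t$.

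\subsection{Construction of ghost central elements}
For $f\in\wt R$ define $\Phi_\eta(f)\in\wt R^\Omega$ by
\[
\Phi_\eta(f)_\nu(\mu)=(-1)^{\eta p(\nu)}f(\mu+\nu).
\]
Let $\Gamma\subset\wt R^\Omega$ be the $\wt R$-span of all $\Phi_\epsilon(\varphi(c))$, with $\epsilon\in\{0,1\}$ and $c\in\CZ^\epsilon(U(\FG))$. It is an $\wt R$-subalgebra. The next lemma says that, in codimension one, every admissible $f$ can be interpolated by elements of the ghost center of $U(\FG)$.

\begin{Lemma}\label{lem:local}
If $f\in\wt R$ satisfies {\rm(a)} and {\rm(b)}, then $\Phi_\eta(f)\in\Gamma_\Fq$ for every prime $\Fq\subset\wt R$ of height one.
\end{Lemma}

\begin{proof}
Let $\CO=\wt R_\Fq$, with uniformizer $\varpi$, and let $\CH\subset\FH^*$ be the hypersurface defined by $\Fq$. No element of $D_*$ vanishes identically on $\CH$ or on a translate $\CH+\nu$ with $\nu\in\Omega$.

Write $\nu\sim\nu'$ if $F_\nu\equiv F_{\nu'}\pmod\varpi$ for all $F\in\Gamma_\Fq$. For a general $F\in\Gamma_\Fq$, the difference $F_\nu-F_{\nu'}$ is a unit whenever $\nu\not\sim\nu'$. The polynomials $\prod_{\nu\in\Sigma}(x-F_\nu)$, where $\Sigma$ runs over the equivalence classes, are then pairwise comaximal in $\CO[x]$. By the Chinese remainder theorem, $\Gamma_\Fq$ contains the characteristic function of each class. It therefore suffices to show the following for each class $\Sigma$ with $|\Sigma|\ge2$.
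\begin{enumerate}[(1)]
\item The projection of $\Gamma_\Fq$ to $\CO^\Sigma$ contains $\varpi\CO^\Sigma$.
\item The entries of $\Phi_\eta(f)$ indexed by $\Sigma$ are congruent modulo $\varpi$.
\end{enumerate}

Let $\nu\ne\nu'$ be in $\Sigma$. The polynomial
\begin{equation}\label{eq:cas}
c_2(\mu+\nu)-c_2(\mu+\nu')=2(\mu,\nu-\nu')+\text{const}
\end{equation}
has degree one and vanishes on $\CH$. So $\CH$ is a hyperplane with normal vector $\nu-\nu'$, and \eqref{eq:cas} is a uniformizer. We shall use the following observation twice.

$(\dagger)$ \emph{Suppose that $g(\mu+\nu)=g(\mu+\nu')$ for all $\mu\in\CH$ and all $g\in S(\FH)^{W\cdot}$. Then there is an even root $\ga$ with $\mu+\nu'=s_\ga\cdot(\mu+\nu)$ for all $\mu\in\CH$. In particular, $\nu-\nu'\in\C\ga$.}

Indeed, since $\CH$ is irreducible, a single $w\in W$ satisfies $\mu+\nu'=w\cdot(\mu+\nu)$ on $\CH$. Then $w\ne1$, and $w$ fixes pointwise the linear hyperplane parallel to $\CH$. So $w$ is a reflection.

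\emph{Case 1: $\bar t(\mu+\nu)$ is a unit of $\CO$.} By \eqref{eq:known}, observation $(\dagger)$ applies. The root $\pm\ga$ is determined by $\CH$, so $\nu$ determines $\nu'$, and $\Sigma=\{\nu,\nu'\}$. Now (1) follows from \eqref{eq:cas}.

On $\CH$, the function $(\mu+\nu+\rho)(\ga^\vee)$ is a nonzero constant. So no non-isotropic factor of $t(\mu+\nu)$ vanishes identically on $\CH$, and $t(\mu+\nu)$ is a unit. Comparing the two entries of $\Phi_1(t)$ gives
\begin{equation}\label{eq:parity}
(-1)^{p(\nu')}=\sgn(s_\ga)(-1)^{p(\nu)}.
\end{equation}
If $\ga$ is a root of $\Fl$, then (2) follows from (a) and \eqref{eq:parity}.

The alternative, that $\ga$ is a root of $\Fi$, cannot occur. By \eqref{eq:star} we have $(\mu+\rho_0)(\ga^\vee)\,\ga=s_\ga\star\nu-\nu'$ on $\CH$. The right side is even by \eqref{eq:star} and \eqref{eq:parity}. So $\ga^\vee$ takes a constant integer value on $\CH$, by \eqref{eq:lattice}. For a root of $\Fi$ this would make an element of $D_*$ vanish on $\CH$.

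\emph{Case 2: $\bar t(\mu+\nu)$ vanishes on $\CH$.} Then $\CH+\nu=\Pi_\be$ for a positive isotropic root $\be$, and $\Sigma\subset\nu+\C\be$. So $\CH+\nu'=\Pi_\be$ for all $\nu'\in\Sigma$, and (2) follows from \eqref{eq:b}.

Even roots are not isotropic. Hence $(\dagger)$ shows that the vectors $(g(\mu+\nu'))_{\nu'\in\Sigma}$, for $g\in S(\FH)^{W\cdot}$, separate the elements of $\Sigma$ modulo $\varpi$. By the Chinese remainder argument above, they span $\CO^\Sigma$. Distinct positive isotropic roots are not proportional, so each $\bar t(\mu+\nu')$ is a uniformizer. Multiplying by $\bar t$ and using \eqref{eq:known} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Lemmas \ref{lem:faithful} and \ref{lem:necessary}, it remains to realize a given $f$ that satisfies (a) and (b).

Let $B=Z(U(\Fl))\otimes R_*\subset A_*$. The classical Harish-Chandra isomorphism identifies $B$ with $\wt R^{W_\Fl\circ}$, so that $b\in B$ acts on $M_0(\mu)^{\Fi_+}$ by $b(\mu)$. In particular $B$ is a unique factorization domain. By \eqref{eq:proj} we have $A_*\cong\CM_*/\Fi_-\CM_*$, which is a free left module over $U(\Fl)\otimes R_*$ by the PBW theorem. Since $U(\Fl)$ is free over its center \cite{Kos}, the algebra $A_*$ is a free left $B$-module.

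By Lemma \ref{lem:local}, the ideal $\{b\in\wt R\mid b\,\Phi_\eta(f)\in\Gamma\}$ lies in no prime of height one. Since $\wt R$ is integral over $B$, the same holds for its intersection $\mathfrak b$ with $B$. For $b\in\mathfrak b$ write
\[
b\,\Phi_\eta(f)=\sum_jb_j\,\Phi_{\epsilon_j}(\varphi(c_j)),\qquad b_j\in\wt R,\quad c_j\in\CZ^{\epsilon_j}(U(\FG)).
\]
Let $W_\Fl$ act on $\wt R^\Omega$ by $(wF)_{w\star\nu}(w\circ\mu)=F_\nu(\mu)$. By (a) and \eqref{eq:star}, all the vectors $\Phi$ in this equation are invariant. After averaging we may therefore assume that $b_j\in B$. Put $x_b=\sum_jb_jc_j\in A_*$.

Let $\la$ be very general. By \eqref{eq:action}, the element $x_b$ acts on each summand $M_0(\la-\nu)^{\Fi_+}$ of $M(\la)^{\Fi_+}$ by the scalar
\[
\sum_jb_j(\la-\nu)(-1)^{\epsilon_jp(\nu)}\varphi(c_j)(\la)=b(\la-\nu)\,(-1)^{\eta p(\nu)}f(\la).
\]
Lemma \ref{lem:faithful} gives $b'x_b=bx_{b'}$ for all $b,b'\in\mathfrak b$. The elements of $\mathfrak b$ have no common prime factor, and $A_*$ is free over $B$. Hence there is an $x\in A_*$ with $x_b=bx$ for all $b\in\mathfrak b$.

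For very general $\la$, this $x$ acts on homogeneous $v\in M(\la)^{\Fi_+}$ by $(-1)^{\eta|v|}f(\la)$. By Lemma \ref{lem:faithful} again, $xa=\sigma^\eta(a)x$ for all $a\in A_*$. So $x\in\CZ^\eta(A_*)$ and $\varphi(x)=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $\FG$ be quasi-reductive, and suppose that $\Fg$ contains no simple ideal of $\FG_{\bar0}$. Then $\Fi$ is the center of $\FG_{\bar0}$. Since $\Fg$ has no summand $\Fgl(1|1)$, no $h_\al$ with $\al$ a root of $\Fg$ is central in $\Fg_{\bar0}$. So $D_*=\{1\}$ and $A_*=U(\FG)$, and Proposition \ref{prop:descent} gives the first claim.

Now let $\FG$ be basic, and suppose that $\Fg$ contains a simple ideal of $\FG_{\bar0}$. Then $D_*$ has a generator $d$ of degree one. The functions $\bar t/d^2$ (for $\eta=0$) and $t/d^2$ (for $\eta=1$) satisfy (a) and (b), and they are not polynomials. Theorem \ref{thm:2} gives the second claim.
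\end{proof}

\subsection{Generators in the diagonal case}

\begin{proof}[Proof of Corollary \ref{cor:diag}]
The diagonal copy of $\Fg$ contains no simple ideal of $\FG_{\bar0}$, so Theorem \ref{thm:1} applies. An element of $\CZ^\eta(U(\Fg)^{\otimes r})$ has weight zero in each factor, hence is even in each factor. The defining conditions can then be imposed one factor at a time, so $\CZ^\eta(U(\FG))=\CZ^\eta(U(\Fg))^{\otimes r}$.

Let $\Fg=\Fgl(n)$ and $r=2$. Let $s^i_j\in A$ be the projection of the matrix unit $e_{ij}^{(1)}$ of the first copy. In \cite[\S4]{KO}, the entry $\mathrm L^i_j$ is $s^i_j$ times a rational function of $\Fh$ with leading term $1$, plus, for $i=j$, a combination of the $s^l_l$ with coefficients of degree $-1$. The matrix $\mathrm L'$ is built in the same way from the second copy. The matrix $\mathrm Q^-$ is diagonal, and its entries are rational functions with leading term $1$. It is proved there that $\tr(\mathrm L^N\mathrm Q^-)$ and $\tr(\mathrm L'^N\mathrm Q^-)$ are central.

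Filter $\bar U$ by degree. As in \eqref{eq:up} below, $\mathrm L^i_j$ has a representative of degree one whose symbol is congruent to $e^{(1)}_{ij}$ modulo the ideal generated by $\Fn_\pm$. On the associated graded level, the Harish-Chandra projection is restriction to $\FH^*$. So the leading terms of $\varphi(\tr(\mathrm L^N\mathrm Q^-))$ and $\varphi(\tr(\mathrm L'^N\mathrm Q^-))$ are the $N$-th power sums in the first and the second set of variables. For $1\le N\le n$, these freely generate $S(\FH)^{W}$. Hence the corresponding $2n$ elements freely generate $\CZ^0(A)\cong S(\FH)^{W\cdot}$.
\end{proof}

\begin{Example}
Let $\Fg=\Fosp(1|2n)$ and $r=2$. Let $a_i$ and $b_i$ be the standard coordinates of $\la_1+\rho$ and $\la_2+\rho$. The center of $A$ is
\[
\C[a_1^2,\dots,a_n^2]^{S_n}\otimes\C[b_1^2,\dots,b_n^2]^{S_n},
\]
and the anti-center is the free module over it generated by $\prod_ia_ib_i$. For $n=1$, put $x=a_1+b_1$ and $y=a_1-b_1$. The ghost center becomes $\C[x^2+y^2,\,2xy,\,x^2-y^2]$, as in \cite{HW23}.
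\end{Example}

\section{Finite-dimensional irreducible representations of diagonal reduction algebras}\label{sec:reps}

In this section $\FG=\Fg^{\oplus r}$. Characters are taken with respect to the diagonal $\Fh$, and $\rho_0$ refers to $\Fg_{\bar0}$. Put $\delta_0=\prod(1-e^{-\al})$ and $\delta_1=\prod(1+e^{-\be})$, the products being over the positive even and the positive odd roots of $\Fg$. Let $L_0(\mu)$ be the simple $\Fg_{\bar0}$-module of highest weight $\mu$. It is an outer tensor product of a character of the center and of modules over the simple ideals of $\Fg_{\bar0}$.

\begin{Lemma}\label{lem:finite}
Suppose that $(\mu_1+\dots+\mu_r)(\al^\vee)\notin\Z$ for all even roots $\al$. Then $\delta_0\prod_i\ch L_0(\mu_i)$ is a finite sum if and only if, for each simple ideal $\Fs$ of $\Fg_{\bar0}$, at most one $L_0(\mu_i)$ has an infinite-dimensional $\Fs$-factor.
\end{Lemma}

\begin{proof}
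Let $Q_0$ be the root lattice of $\Fg_{\bar0}$. Write $\ch L_0(\mu_i)=e^{\mu_i}N_i/\delta_0$ with $0\ne N_i\in\C[Q_0]$. Both $N_i$ and $\delta_0$ factor according to the simple ideals, and sufficiency follows.

Conversely, suppose that the sum is finite. Then $\delta_0^{r-1}$ divides $\prod_iN_i$. The exponents $\kappa$ of $N_i$ lie on the quadric
\[
(\mu_i+\kappa+\rho_0,\mu_i+\kappa+\rho_0)=(\mu_i+\rho_0,\mu_i+\rho_0).
\]
A coset of $\Z\al$ in $Q_0$ meets this quadric in at most two points, and in two points only if $\mu_i(\al^\vee)\in\Z$. Hence the prime element $1-e^{-\al}$ of $\C[Q_0]$ divides $N_i$ at most once, and only if $\mu_i(\al^\vee)\in\Z$.

It follows that at least $r-1$ of the numbers $\mu_i(\al^\vee)$ are integers. Their sum is not an integer. So $\mu_i(\al^\vee)\notin\Z$ for exactly one index $i=i(\al)$, and $1-e^{-\al}$ divides $N_i$ for all $i\ne i(\al)$.

If $\al$ and $\al'$ are adjacent simple roots of $\Fs$, then $\al^\vee+\al'^\vee$ is a coroot. If $i(\al)\ne i(\al')$, then two of the $\mu_i$ would be non-integral on this coroot, which is impossible. So $i(\al)$ takes a single value $i_\Fs$ on the simple roots of $\Fs$, and hence on all roots of $\Fs$. For $i\ne i_\Fs$, the Weyl denominator of $\Fs$ therefore divides $N_i$. This means that the $\Fs$-factor of $L_0(\mu_i)$ is finite-dimensional.
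\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By Lemma \ref{lem:equiv}, a finite-dimensional irreducible $A$-module is $V^+$ for a unique simple $V\in\CC$, and $V\cong U(\Fn_-)\otimes V^+$. So $V$ is a sum of finite-dimensional generalized $\Fh$-weight spaces, with weights bounded above. In particular $D$ acts locally finitely, so every $U(\FG)$-submodule is a $\bar U$-submodule, and $V$ is simple over $\FG$.

A maximal generalized weight space is killed by $\Fn_+^{\oplus r}$ and contains an eigenvector of $\Fh^{\oplus r}$. Hence $V=L(\la_1)\otimes\dots\otimes L(\la_r)$ for unique weights $\la_i$. Such a module belongs to $\CC$ exactly when $\sum\la_i$ is $D$-generic. In that case Lemma \ref{lem:equiv} gives
\begin{equation}\label{eq:char}
\delta_1\ch V^+=\delta_0\ch V .
\end{equation}
So $V^+$ is finite-dimensional if and only if $\delta_0\ch V$ is a finite sum.

Each $L(\la_i)$ has finite length over $\Fg_{\bar0}$. If the condition on simple ideals in the theorem holds, then Lemma \ref{lem:finite} applies to every choice of composition factors. So $\delta_0\ch V$ is a finite sum.

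Conversely, suppose that $\delta_0\ch V$ is a finite sum. Choose simple $\Fg_{\bar0}$-submodules $L_0(\mu_i)\subset L(\la_i)$, and let $V'\subset V$ be their tensor product. By Lemma \ref{lem:equiv} for $\Fg_{\bar0}$, we have $\delta_0\ch V=\ch V^\Fn$ and $\delta_0\ch V'=\ch V'^{\,\Fn}$. As $V'^{\,\Fn}\subset V^\Fn$, the second sum is finite too. By Lemma \ref{lem:finite}, for each $\Fs$ all but at most one of the $L(\la_i)$ contain a nonzero $\Fs$-finite vector. The $\Fs$-finite vectors form a $\Fg$-submodule, so these $L(\la_i)$ are locally $\Fs$-finite.

Finally, let $\Fg$ be a simple Lie algebra or $\Fosp(1|2n)$. Then $\Fg_{\bar0}$ is simple, so there is an index $j$ such that $L(\la_i)$ is finite-dimensional for $i\ne j$. These $\la_i$ are integral on all even coroots, and there are no isotropic roots. So $\la_j$ is $D$-generic, and $L(\la_j)$ is a Verma module by Lemma \ref{lem:equiv}. Now \eqref{eq:char} gives $\ch V^+=e^{\la_j}\prod_{i\ne j}\ch L(\la_i)$.
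\end{proof}

\begin{Example}
For $\Fg=\Fosp(1|2)$ and $r=2$ we recover the two families of modules of each odd dimension found in \cite{HW23}. They correspond to the two choices of the finite-dimensional factor.

A new phenomenon appears for $\Fg=\Fgl(m|n)$ with $m,n\ge2$ and the distinguished Borel subalgebra. Take $\la_1$ dominant integral for $\Fsl(m)$ and $\la_2$ dominant integral for $\Fsl(n)$, both very general subject to these conditions. Then $(L(\la_1)\otimes L(\la_2))^+$ is finite-dimensional, although neither factor is.
\end{Example}

\appendix
\section{Proof of the technical lemma}\label{app}

We use the notation of Lemma \ref{lem:tech}. Let $G$ be the simply connected group of $\Fl$, and write $\Fl=\Fm\oplus\Fp$ as an $\Fm$-module. Let $\Ft\supset\Fa$ be a Cartan subalgebra of $\Fl$, with Weyl group $W$. Put $\bar Y=\Fm_+^\perp\subset\Fl^*$, so that $\Ft^*\subset\bar Y$.

Let $d\in S(\Fa)$ be a nonzero polynomial divisible by all coroots of $\Fm$. Define
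\[
Y=\{y\in\bar Y\mid d(y)\ne0\},\qquad T_y=\{x\in\Fl\mid x\cdot y\in\bar Y\}=\{x\in\Fl\mid y([x,\Fm_+])=0\}.
\]
For $y\in Y$, consider the pairing $(e,f)\mapsto y([e,f])$ on $\Fm_+\times\Fm_-$. In bases of root vectors ordered by height its matrix is triangular, with nonzero diagonal. So
\[
\Fl=T_y\oplus\Fm_-,\qquad \Fl^*=\bar Y\oplus\Fm_-\cdot y.
\]
Thus the $T_y$ form a vector bundle on $Y$, and the action map $a:G\times Y\to\Fl^*$ is smooth.

Let $\chi:\Fl^*\to\Ft^*/W$ be the coadjoint quotient. By Kostant \cite{Kos}, $\chi$ is smooth at the regular elements, and the non-regular elements have codimension at least two. Let $J\subset\K[\bar Y]$ be the restriction of $\K[\Fl^*]^G$. Further restriction to $\Ft^*$ gives $J\cong\K[\Ft^*]^W$.

\begin{Lemma}\label{lem:A1}
If $b\in S(\Fa)\subset\K[\bar Y]$ is algebraic over $J$, then $b$ is constant. Consequently, every nonconstant $b\in\K[\bar Y]$ that is algebraic over $J$ has a zero in $Y$.
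\end{Lemma}

\begin{proof}
At a general $y\in Y$, the differential of $b$ is a combination of differentials of elements of $J$. So $h=db_y\in\Fa$ satisfies $y([h,T_y])=0$. By continuity this holds for all $y\in Y$.

If $y$ also vanishes on $\Fm_-$, then $y([h,\Fm_-])=0$, and therefore $y([h,\Fl])=0$. Here $h$ depends only on $y|_\Fa$, while $y|_\Fp$ is arbitrary. Hence $[h,\Fp]=0$. The centralizer of $\Fp$ in $\Fm$ is an ideal of $\Fl$, so $h=0$. Thus $b$ is constant.

For the last claim, a polynomial without zeros in $Y$ is a product of factors of $d$, and so lies in $S(\Fa)$.
\end{proof}

\begin{Lemma}\label{lem:A2}
The general fibers of $\chi|_Y$ and of $a$ are irreducible.
\end{Lemma}

\begin{proof}
Let $J'$ be the integral closure of $J$ in $\K(\bar Y)$. Then $J'\subset\K[\bar Y]$. Restriction to $\Ft^*$ is injective on $J$, and hence on $J'$. Since $J'$ is normal, Galois theory identifies it with $\K[\Ft^*]^{W'}$ for a subgroup $W'\subset W$. So $\chi|_Y$ factors as
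\[
Y\xrightarrow{\ \chi'\ }\Ft^*/W'\xrightarrow{\ q\ }\Ft^*/W.
\]

Suppose that some reflection $s_\ga$ is not in $W'$. Let $b\in J'$ correspond to $\prod_{w\in W'}w(\ga^\vee)$. By Lemma \ref{lem:A1}, $b$ vanishes on an irreducible divisor $Z\subset Y$. Since $a$ is smooth, the non-regular elements of $Y$ have codimension at least two. So a general $y\in Z$ is regular. Then $\chi\circ a$ is smooth at $(1,y)$, and so $\chi|_Y$ is smooth at $y$.

In particular, the closure of $\chi(Z)$ has codimension at most one. Hence $\chi'(Z)$ is dense in the image of the hyperplane $\ga^\vee=0$ in $\Ft^*/W'$. A general point of this hyperplane has stabilizer $\{1,s_\ga\}$ in $W$ and trivial stabilizer in $W'$. At such a point $\Ft^*\to\Ft^*/W'$ is \'etale and $\Ft^*\to\Ft^*/W$ is not. So $dq$ is not surjective at $\chi'(y)$. This contradicts the smoothness of $\chi|_Y$ at $y$.

Thus $W'=W$ and $J'=J$. So $\Frac J$ is algebraically closed in $\K(Y)$, and the general fiber of $\chi|_Y$ is irreducible. For general $x\in\Fl^*$, this fiber is $Y\cap Gx$. The fiber $a^{-1}(x)$ is a principal bundle over it whose group is the connected torus $G_x$.
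\end{proof}

\begin{Lemma}\label{lem:A3}
Let $E$ be a finite-dimensional $G$-module. Let $s:Y\to E$ be a regular map such that
\begin{equation}\label{eq:flat}
ds_y(x\cdot y)=x\cdot s(y)\qquad\text{for all }y\in Y,\ x\in T_y.
\end{equation}
Then $s$ extends to a $G$-equivariant polynomial map $\Fl^*\to E$.
\end{Lemma}

\begin{proof}
Put $F(g,y)=g\,s(y)$. The kernel of $da$ at $(1,y)$ consists of the pairs $(x,-x\cdot y)$ with $x\in T_y$. By \eqref{eq:flat} and equivariance, $dF$ vanishes on $\ker da$. By Lemma \ref{lem:A2}, we get $F=\wt s\circ a$ for a rational equivariant map $\wt s$. It is regular on the open set $G\cdot Y$, because $a$ is smooth.

If the complement of $G\cdot Y$ contained a divisor, there would be a nonconstant $G$-invariant polynomial with no zero in $Y$. This contradicts Lemma \ref{lem:A1}. So the complement has codimension at least two, and $\wt s$ is a polynomial map.
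\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tech}]
We may assume that $E$ is finite-dimensional. Filter $\wt U$ by putting $\deg(ub^{-1})=\deg u-\deg b$ for $u\in U(\Fl)$ and $b\in S(\Fa)$. Place $E$ in degree zero, and write $\bar u$ for the symbol of $u$. Symbols of elements of $\wt X$ are homogeneous rational maps $\Fl^*\to E$ with denominators in $S(\Fa)$. By the PBW theorem, such a map is the symbol of an element of $\wt X\Fm_+$ exactly when it vanishes on $\bar Y$.

(i) Suppose that a nonzero submodule lies in $\wt X\Fm_+$. We may take it finite-dimensional. Its symbols of top degree form a nonzero $G$-stable space of polynomial maps that vanish on $\bar Y$. They then vanish on the dense set $G\cdot Y$, which is a contradiction.

(ii) Let $\mathcal N=N_{U'}(U'\Fm_+)$. If $u\in\mathcal N$, then $[\Fm_+,u]\subset U'\Fm_+$. Taking symbols gives $d\bar u_y\in T_y$ for $y\in Y$. We first show that these vectors span $T_y$ for general $y$.

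The extremal projector of $\Fm$ is a product, over the positive roots $\al$, of series
\[
1+\sum_{j\ge1}f_\al^j\,b_{\al,j}^{-1}\,e_\al^j,
\]
where $b_{\al,j}$ is a scalar times a product of $j$ integer shifts of $\al^\vee$ \cite{AST}. On $U'/U'\Fm_+$ the element $e_\al$ acts by commutator, so it does not raise degrees. The element $f_\al^jb_{\al,j}^{-1}$ has degree zero. Applying the projector to $v\in\Fp$ therefore gives an element $u_v\in\mathcal N$ of degree at most one with
\begin{equation}\label{eq:up}
\bar u_v\equiv v\quad\text{modulo the ideal generated by }\Fm_+\text{ and }\Fm_- .
\end{equation}
At a point $y\in Y$ that vanishes on $\Fm_-$, we get $d(\bar u_v)_y\in v+\Fm_++\Fm_-$. Also $\Fa\oplus\Fm_+\subset\mathcal N$. So at such a point the vectors $d\bar u_y$ span a space of dimension $\dim\Fl-\dim\Fm_-=\dim T_y$. They therefore span $T_y$ for general $y\in Y$.

Now let $\xi\notin\wt X\Fm_+$ satisfy the hypothesis. We may change $\xi$ modulo $\wt X\Fm_+$, so we take it of minimal degree $j$ in its class. Then $s=\bar\xi|_{\bar Y}$ is nonzero and homogeneous of degree $j$. Choose $d$ so that $\bar\xi$ is regular where $d\ne0$.

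For $u\in U'$, the element $u\xi-\xi u$ has degree at most $\deg u+j-1$. Its symbol in that degree takes at $y$ the value
\[
x\cdot\bar\xi(y)-d\bar\xi_y(x\cdot y),\qquad\text{where }x=d\bar u_y.
\]
This is immediate for $u\in\Fl$, and it extends to products and inverses by the Leibniz rule. For $u\in\mathcal N$, this symbol vanishes on $Y$ by hypothesis. So \eqref{eq:flat} holds for general $y\in Y$, and by continuity for all $y\in Y$.

By Lemma \ref{lem:A3}, we have $j\ge0$, and $s$ is the restriction of an element of $(E\otimes S^j(\Fl))^G$. Let $\xi'\in X^{\ad\Fl}$ be the symmetrization of that element. It commutes with $U'$, so $\xi-\xi'$ again satisfies the hypothesis. The class of $\xi-\xi'$ is zero or has degree less than $j$. Since nonzero classes satisfying the hypothesis have non-negative degree, the process reaches zero after finitely many steps.
\end{proof}

\end{document}
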